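\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Solutions of sublinear dimension in the multi-marginal optimal transportation problem with Coulomb cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider optimal transportation with $N$ marginals in $\R^3$ and Coulomb cost. For any fixed square integrable density, we prove that every solution to the Kantorovich problem is concentrated on countably many Lipschitz graphs of dimension $o(N)$. For bounded, compactly supported densities the dimension is at most $N^{8/9}$, and on average at most $N^{4/5}$, up to logarithmic factors. The proof rests on a bound for the number of zero modes of point charges in an arbitrary external potential.
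\end{abstract}

\section{Introduction}

Let $\rho$ be a probability density on $\R^3$; we use the same letter for the measure it defines. The Coulomb cost of a configuration $x=(x_1,\dots,x_N)$ of $N$ electrons is
\[
c(x)=\sum_{i<j}\frac1{|x_i-x_j|}.
\]
The Kantorovich problem is to minimize
\begin{equation*}
\int_{\R^{3N}}c(x)\,d\gamma(x)\tag{\textbf{K}}
\end{equation*}
over the probability measures $\gamma$ on $(\R^3)^N$ whose $N$ marginals all equal $\rho$. The Monge problem is to minimize
\begin{equation*}
\int_{\R^3}c\big(z,T_2(z),\dots,T_N(z)\big)\,d\rho(z)\tag{\textbf{M}}
\end{equation*}
over maps $T_i$ which preserve $\rho$. Problem \textbf{K} is the strong interaction limit of density functional theory \cite{BDG,CFK,Lew}, and \textbf{M} is Seidl's model of strictly correlated electrons \cite{Sei}; see \cite{FGG} for a survey. The appeal of \textbf{M} is that it replaces a measure in $3N$ dimensions by a three dimensional object. It is therefore a basic question how many dimensions a solution to \textbf{K} can really occupy.

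For some costs the answer is as good as possible. Gangbo and \'Swi\c ech \cite{GS} showed that the attractive quadratic cost has a unique optimizer, which is a graph over the first variable. Pass \cite{P1} found general second order conditions with the same consequence, and these were later subsumed by the condition of Kim and Pass \cite{KP}. The Coulomb problem has Monge solutions for two electrons \cite{CFK,BDG} and on the line \cite{CDD}. For three or more electrons in $\R^3$ the picture is different. Optimizers can be non-unique and can have dimension greater than three \cite{P3}, and a recent preprint \cite{OAI} exhibits a smooth density for which \textbf{M} has no solution when $N=3$. Moreover, with infinitely many electrons it is optimal to make them independent \cite{CFP}.

Upper bounds on the dimension begin with the local theory of Pass \cite{P2}, whose standard consequence for the Coulomb cost is the bound $3N-3$. Brizzi and Friesecke \cite{BF} have recently bounded the Hausdorff dimension of optimal plans by a linear algebraic quantity.\footnote{Only part of \cite{BF} was available to us. Lemma \ref{graphs} below is a reduction to linear algebra of the same kind, and we claim no novelty for it.} To our knowledge, no bound of smaller order than $N$ has been proved for the Coulomb cost in $\R^3$. For the repulsive quadratic cost there is none: the value $3N-3$ is attained.

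Our aim is to show that Coulomb optimizers have a vanishing number of dimensions per electron. We prove in Theorem \ref{main} that, for every $R>0$, every solution to \textbf{K} is concentrated on countably many Lipschitz graphs of dimension at most
\[
C\Big[\big(R^3\|\rho\|_{L^2}^2\log N\big)^{2/9}N^{8/9}+N\rho(\{|z|>R\})\Big],
\]
where $C$ is an absolute constant. This is $o(N)$ for every fixed $\rho\in L^2$, and hence for every density of finite kinetic energy. A weak form of Seidl's picture therefore survives: the positions of $o(N)$ electrons determine those of all the others, up to countably many choices. No symmetry, smoothness or genericity is assumed. The dimension averaged over the plan is $o(N)$ for every $\rho\in L^1$, and it is $O(N^{4/5}(\log N)^{2/5})$ when $\rho$ is bounded and compactly supported.

As in \cite{P1}, we work with the Hessian of the cost minus the dual potentials. Its off-diagonal blocks are explicit, but its diagonal blocks are unknown. The new step is Theorem \ref{kernel}, which bounds the kernel of such a matrix \emph{whatever the diagonal blocks are}. We subtract from $1/|z|$ a harmonic polynomial of degree $n$, which changes the matrix by a term of rank at most $n^2$. The polynomial is chosen so that the remainder, after conjugation by an exponential weight, is close to being block diagonal and invertible. It turns out that $n$ can be taken much smaller than $\sqrt N$.

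Several ingredients come from spectral theory. Our polynomial is a Taylor polynomial of the regular part of Faddeev's Green function \cite{Fad}, which was applied to point scatterers by Grinevich and Novikov \cite{GN}. Exponential weights were used to exclude flat bands of periodic operators by Thomas \cite{Tho}. Playing the small dimension of spaces of harmonic polynomials against a unique continuation estimate is an idea of Bourgain and Klein \cite{BK}.

We do not claim that the exponents $8/9$ and $4/5$ are optimal. Our bounds are not uniform over all densities, and they concern a set of full measure for $\gamma$ rather than its closed support.

Section 2 recalls duality and reduces the problem to linear algebra. The kernel estimate is proved in Section 3 and the main theorem in Section 4. Section 5 contains examples, including the leading coefficient, for large $N$, in the cost of entropic regularization.

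\section{Preliminaries and definitions}

We assume $N\geq3$ in \textbf{K}. The letter $C$ denotes positive absolute constants, which may change from line to line. We write $G(z)=1/|z|$ and $r_{ij}=|x_i-x_j|$. The closed ball in $\R^3$ with centre $z$ and radius $r$ is $B(z,r)$, and $B_r=B(0,r)$. For a matrix, $|\cdot|$ is the operator norm.

We take the following duality theorem from Buttazzo, Champion and De Pascale \cite[Sections 2 and 3.2]{BCD}.

\begin{theorem}\label{duality}
For every probability density $\rho$, problem \textbf{K} has a solution, and its minimum value $V$ is finite. There is a bounded function $u:\R^3\to\R$ such that $N\int u\,d\rho=V$ and, for every $z\in\R^3$,
\begin{equation}\label{conj}
u(z)=\inf_{y_2,\dots,y_N\in\R^3}\Big(c(z,y_2,\dots,y_N)-\sum_{j\geq2}u(y_j)\Big).
\end{equation}
\end{theorem}

We fix such a $u$. The properties in the next lemma go back to \cite{BCD} and to Lelotte's work on the dual charge \cite{Lel}. We include the short proof.

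\begin{lemma}\label{potential}
The function $u$ is locally semi-concave, and so has a second order Taylor expansion at each point of a Borel set $\mathcal D$ of full Lebesgue measure. Its pointwise Laplacian satisfies $\Delta u\leq0$ almost everywhere, and
\[
\int_{\R^3}-\Delta u\,dz\leq4\pi(N-1).
\]
\end{lemma}

\begin{proof}
By (\ref{conj}), $u$ is the infimum of the superharmonic functions
\[
\varphi_y(z)=a_y+\sum_{j\geq2}G(z-y_j),
\]
where the constants $a_y$ are bounded below. For small $\delta$, we have $\varphi_y>1+\sup u$ on $B(z_0,\delta)$ whenever some $y_j$ lies in $B(z_0,2\delta)$. The remaining $\varphi_y$ have uniformly bounded Hessians on $B(z_0,\delta)$. So $u$ is locally semi-concave, and Alexandrov's theorem gives $\mathcal D$.

Being a continuous infimum of superharmonic functions, $u$ is superharmonic. Let $a=\inf_y a_y$, so that $u\geq a$, and let $\bar u(s)$ be the mean of $u$ over $\partial B_s$. Suppose the distributional Laplacian of $-u$ gives mass $4\pi q$ to $B_r$. Then $\bar u(s)-\bar u(s')\geq q(1/s-1/s')$ for $r<s<s'$, and letting $s'\to\infty$ gives $\bar u(s)\geq a+q/s$. On the other hand, $\bar u(s)\leq a_y+(N-1)/s$ for every $y$. Hence $q\leq N-1$. Finally, the pointwise Laplacian of a semi-concave function is the density of the absolutely continuous part of its distributional Laplacian.
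\end{proof}

Set
\[
f(x)=c(x)-\sum_{i=1}^Nu(x_i),\qquad\Gamma=\{f=0\},\qquad\Gamma'=\Gamma\cap\mathcal D^N.
\]
Then $f\geq0$, and $\int f\,d\gamma=0$ for every solution $\gamma$ to \textbf{K}. As the marginals are absolutely continuous, $\gamma(\Gamma')=1$. Since $u$ is bounded, the distances $r_{ij}$ are bounded below on $\Gamma$.

\begin{definition}
A \emph{Coulomb matrix} for distinct points $x_1,\dots,x_N\in\R^3$ is a real symmetric $3N\times3N$ matrix $M$ whose $3\times3$ blocks satisfy
\[
M_{ij}=-D^2G(x_i-x_j)\qquad(i\neq j).
\]
No condition other than symmetry is placed on the blocks $M_{ii}$.
\end{definition}

We will often \emph{delete} a point, that is, remove its three rows and columns. Deleting $p$ points from $M$ leaves a Coulomb matrix $M'$ for the remaining points, and
\begin{equation}\label{delete}
\dim\ker M\leq\dim\ker M'+3p.
\end{equation}
Indeed, an element of $\ker M$ which vanishes at the deleted points restricts to an element of $\ker M'$.

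At $x\in\Gamma'$ the function $f$ has a minimum and a second order expansion. Its Hessian $M(x)$ is therefore a positive semi-definite Coulomb matrix. Because $c$ is harmonic in each variable,
\begin{equation}\label{trace}
\tr M_{ii}(x)=-\Delta u(x_i).
\end{equation}
We put $\kappa(x)=\dim\ker M(x)$, a Borel function on $\Gamma'$.

\begin{definition}
A set $E\subseteq\R^{3N}$ is a \emph{Lipschitz graph of dimension at most $k$} if there are a constant $L$ and a set $S$ of at most $k$ of the $3N$ Cartesian coordinates such that $|x-y|\leq L|x_S-y_S|$ for all $x,y\in E$.
\end{definition}

Such a set has Hausdorff dimension at most $k$. On it, the whole configuration is a Lipschitz function of the positions of at most $k$ electrons.

\begin{lemma}\label{graphs}
For each $k$, the set $\{x\in\Gamma':\kappa(x)\leq k\}$ is a countable union of Lipschitz graphs of dimension at most $k$.
\end{lemma}

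\begin{proof}
Given $x$ in this set, choose $S$ with $|S|=\kappa(x)$ such that $h\mapsto h_S$ is injective on $\ker M(x)$. As $M(x)\geq0$, there is $\lambda>0$ with
\begin{equation}\label{coercive}
h^TM(x)h+|h_S|^2\geq\lambda|h|^2\qquad\text{for all }h\in\R^{3N}.
\end{equation}
If $x+h\in\Gamma$, then $0=f(x+h)=\frac12h^TM(x)h+o(|h|^2)$. So there is an integer $L$ such that $|y-x|\leq L|y_S-x_S|$ for all $y\in\Gamma$ with $|y-x|\leq1/L$. The points $x$ which share the same $S$ and $L$, and which lie in a given set of diameter $1/L$, form a Lipschitz graph.
\end{proof}

\section{Kernels of Coulomb matrices}

This section is independent of optimal transportation. Its purpose is to prove the following estimate.

\begin{theorem}\label{kernel}
Let $M$ be a Coulomb matrix for $N\geq1$ distinct points of $B_R$, and set $s_i=\sum_{j\neq i}r_{ij}^{-3}$.
\begin{enumerate}
\item Whatever the diagonal blocks of $M$,
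\[
\dim\ker M\leq C+C\Big(R\sum_is_i^{1/3}\Big)^{2/3}.
\]
\item If $M$ is positive semi-definite, then
\[
\dim\ker M\leq C+C\big(R^3\log(eN)\tr M\big)^{2/5}.
\]
\end{enumerate}
\end{theorem}

We begin by constructing the harmonic polynomial.

\begin{lemma}\label{faddeev}
Let $\tau,R>0$ and let $\omega\in\R^3$ be a unit vector. There is a real harmonic polynomial $P$, of degree at most $10\tau R+3$, such that
\begin{equation}\label{atzero}
D^2P(0)=\frac{\tau^3}6(3\omega\omega^T-I)
\end{equation}
and, whenever $1/\tau\leq|z|\leq2R$,
\begin{equation}\label{decay}
e^{\tau\omega\cdot z}\,|D^2(G-P)(z)|\leq\frac{C\tau^3}{\tau|z|\,(1+\tau|z\times\omega|)^{1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $G(z)=\tau G(\tau z)$, we may rescale and rotate so that $\tau=1$ and $\omega=(0,0,1)$. Write $t=z\cdot\omega$ and $p=|z\times\omega|$. With $\zeta_\theta=(i\cos\theta,i\sin\theta,-1)$, define
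\[
H(z)=\frac1{2\pi}\int_0^1\!\!\int_0^{2\pi}e^{s\zeta_\theta\cdot z}\,d\theta\,ds=\int_0^1e^{-st}J_0(sp)\,ds,
\]
where $J_0$ is the Bessel function. The function $H$ is real, and it is harmonic on $\R^3$ because $\zeta_\theta\cdot\zeta_\theta=0$. Differentiation gives
\[
D^2H(0)=\tfrac13\,\mathrm{diag}(-\tfrac12,-\tfrac12,1)=\tfrac16(3\omega\omega^T-I).
\]

Put $g=e^t(G-H)$. We claim that
\begin{equation}\label{gbound}
|g(z)|\leq C|z|^{-1}(1+p)^{-1/2}\qquad\text{for }|z|\geq\tfrac12.
\end{equation}
Let $K(s)=\int_s^\infty J_0$. We use the classical facts \cite{Wat} that $K(0)=1$, that $|J_0(s)|+|K(s)|\leq C(1+s)^{-1/2}$ for $s\geq0$, and that
\[
G(z)=\int_0^\infty e^{-st}J_0(sp)\,ds\qquad\text{for }t>0.
\]
By continuity we may assume $t\neq0$ and $p>0$.

If $t>0$, then
\[
g=\int_1^\infty e^{-(s-1)t}J_0(sp)\,ds=\frac{K(p)}p-\frac tp\int_1^\infty e^{-(s-1)t}K(sp)\,ds.
\]
The first expression is bounded by $Ct^{-1}(1+p)^{-1/2}$, and the second by $Cp^{-1}(1+p)^{-1/2}$. This gives (\ref{gbound}).

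If $t=-a<0$, then
\begin{align*}
g&=\frac{e^{-a}}{|z|}-\int_0^1e^{-(1-s)a}J_0(sp)\,ds\\
&=e^{-a}\Big(\frac1{|z|}-\frac1p\Big)+\frac{K(p)}p-\frac ap\int_0^1e^{-(1-s)a}K(sp)\,ds.
\end{align*}
Note that
\[
\int_0^1\frac{ae^{-(1-s)a}}{(1+sp)^{1/2}}\,ds\leq\frac1{(1+p)^{1/2}}\int_0^1\frac{ae^{-(1-s)a}}{s^{1/2}}\,ds\leq\frac C{(1+p)^{1/2}}.
\]
When $a\geq p$, the first expression for $g$ therefore gives (\ref{gbound}). When $a<p$, we have $p\geq1/3$ and we use the second expression; its first term has modulus at most $e^{-a}a^2/(2p^3)\leq Cp^{-3}$. This proves the claim.

If $|z|\geq1$, then $G-H$ is harmonic on $B(z,\frac12)$, and on this ball $e^t$, $|\cdot|$ and $1+p$ vary by bounded factors. Interior estimates for harmonic functions now yield (\ref{decay}) with $H$ in place of $P$.

Let $P$ be the Taylor polynomial of $H$ at $0$ of degree $n=\lceil10R\rceil+2$. It is harmonic and satisfies (\ref{atzero}). Since $|\zeta_\theta\cdot z|\leq|z|$, for $|z|\leq2R$ we have
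\[
|D^2(H-P)(z)|\leq C\sum_{m\geq n-1}\frac{(2R)^m}{m!}\leq Ce^{-(n-1)}e^{2eR}\leq Ce^{-4R}.
\]
After multiplication by $e^t$ this is at most $Ce^{-|z|}$, which can be absorbed in the right side of (\ref{decay}).
\end{proof}

For a unit vector $\omega$, let
\[
\beta_{ij}(\omega)=\frac{r_{ij}}{|(x_i-x_j)\times\omega|}.
\]
The average of $\beta_{ij}$ over the unit sphere is $\pi/2$.

\begin{lemma}\label{count}
Let $M$ be a Coulomb matrix for points of $B_R$ with $r_{ij}\geq1/\tau$ for all $i\neq j$. Suppose the matrices
\[
A_i=M_{ii}+\frac{\tau^3}6(3\omega\omega^T-I)
\]
are invertible. Then
\[
\dim\ker M\leq C(1+\tau R)^2+C\tau^3\sum_{i\neq j}|A_i^{-1}|^2\,r_{ij}^{-3}\,\beta_{ij}(\omega).
\]
\end{lemma}

\begin{proof}
Take $P$ from Lemma \ref{faddeev} and let $n$ be its degree. Define a block matrix $L$ by $L_{ij}=-D^2P(x_i-x_j)$ for all $i$ and $j$, including $i=j$. Every column of $L$ has the form $(\nabla Q(x_i))_i$, where $Q$ is a harmonic polynomial of degree less than $n$. These polynomials form a space of dimension $n^2$. Thus $L$ has rank at most $n^2$, and
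\[
\dim\ker M\leq n^2+\dim\ker(M-L).
\]

Let $W$ and $A$ be block diagonal, with blocks $e^{\tau\omega\cdot x_i}I$ and $A_i$ respectively. By (\ref{atzero}), we have $W(M-L)W^{-1}=A+E$, where $E_{ii}=0$ and
\[
E_{ij}=-e^{\tau\omega\cdot(x_i-x_j)}D^2(G-P)(x_i-x_j)\qquad(i\neq j).
\]
By (\ref{decay}), $|E_{ij}|^2\leq C\tau^3r_{ij}^{-3}\beta_{ij}(\omega)$. On $\ker(A+E)$, the matrix $A^{-1}E$ acts as minus the identity. Evaluating it on an orthonormal basis of this kernel, we find that the dimension of the kernel is at most the squared Hilbert--Schmidt norm of $A^{-1}E$. The latter is at most $3\sum_{i\neq j}|A_i^{-1}|^2|E_{ij}|^2$.
\end{proof}

To handle arbitrary diagonal blocks, we choose $\tau$ and $\omega$ at random. The required statement is a simple estimate of Wegner type \cite{Weg}. For $q\in\R^3$, let $Z(q)=3qq^T-|q|^2I$.

\begin{lemma}\label{wegner}
Let $A$ be any real symmetric $3\times3$ matrix, and let $q$ be uniformly distributed in the shell $\{1\leq|q|\leq2\}$. The probability that $A+Z(q)$ has an eigenvalue in $[-\epsilon,\epsilon]$ is at most $C\epsilon$.
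\end{lemma}

\begin{proof}
Let $\lambda(q)$ be one of the three ordered eigenvalues; it is locally Lipschitz in $q$. The number of distinct eigenvalues of a symmetric $3\times3$ matrix $X$ is the rank of $(\tr X^{a+b})_{0\leq a,b\leq2}$. For $X=A+Z(q)$, this number is therefore constant off a proper algebraic set of values of $q$. Off that set $\lambda$ is smooth and, for a corresponding unit eigenvector $v$,
\[
\nabla\lambda(q)=2(3vv^T-I)q.
\]
Hence $|\nabla\lambda|\geq2$ almost everywhere in the shell.

Consider a line parallel to the $a$th coordinate axis, and a real number $y$. On this line, $\det(A+Z(q)-yI)$ is a polynomial of degree six with leading coefficient $2$. So $\lambda$ takes the value $y$ at most six times there. By the one dimensional area formula, the integral of $|\partial_a\lambda|$ over the part of the line where $|\lambda|\leq\epsilon$ is at most $12\epsilon$. Integrate over the lines which meet the shell, and sum over $a$ and over the three eigenvalues.
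\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
We may assume $N\geq2$. Fix $\tau>0$, to be chosen at the end of each part.

\emph{Part 1.} Put $\eta_i=s_i^{1/3}/\tau$. Choose $q$ as in Lemma \ref{wegner}, and set $\omega=q/|q|$ and $\tau'=\tau|q|^{2/3}\in[\tau,2\tau]$. The matrices in Lemma \ref{count}, for the parameters $\tau'$ and $\omega$, are
\[
A_i=M_{ii}+\frac{\tau^3}6Z(q).
\]
Delete the point $x_i$ if $\eta_i>1$, or if $A_i$ has an eigenvalue of modulus at most $\tau^3\eta_i$. By Lemma \ref{wegner}, this happens with probability at most $C\eta_i$.

The surviving points satisfy $r_{ij}\geq s_i^{-1/3}\geq1/\tau'$ and $|A_i^{-1}|\leq(\tau^3\eta_i)^{-1}$. If $p$ points were deleted, (\ref{delete}) and Lemma \ref{count} give
\[
\dim\ker M\leq3p+C(1+\tau R)^2+C\sum_{i\neq j}\frac{\beta_{ij}(\omega)}{\tau^3\eta_i^2\,r_{ij}^3}.
\]
The left side does not depend on $q$. Taking expectations, and using $s_i=\tau^3\eta_i^3$, we obtain
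\[
\dim\ker M\leq C(1+\tau R)^2+\frac C\tau\sum_is_i^{1/3}.
\]
Now choose $\tau^3=R^{-2}\sum_is_i^{1/3}$.

\emph{Part 2.} Put $t_i=\tr M_{ii}$, so that $|M_{ii}|\leq t_i$. If $v=(x_i-x_j)/r_{ij}$, then $v^TM_{ij}v=-2r_{ij}^{-3}$. Since $M\geq0$, it follows that $4r_{ij}^{-6}\leq t_it_j$. In particular,
\begin{equation}\label{sep}
r_{ij}\geq\max(t_i,t_j)^{-1/3}.
\end{equation}

Fix $i$. By (\ref{sep}), the points $x_j$ with $t_j\leq t_i$ are at mutual distances at least $t_i^{-1/3}$. Comparing volumes shows that the $k$th closest of them to $x_i$, other than $x_i$ itself, satisfies $r_{ij}^{-3}\leq Ct_i/k$. Summing over $k$ and then over $i$ gives
\[
\sum_{i\neq j}r_{ij}^{-3}\leq C\log(eN)\tr M.
\]

Delete the points with $t_i>\tau^3/12$; there are at most $12\tau^{-3}\tr M$ of them. The survivors satisfy $r_{ij}\geq1/\tau$ by (\ref{sep}). The eigenvalues of $\frac{\tau^3}6(3\omega\omega^T-I)$ have modulus at least $\tau^3/6$, so the survivors also satisfy $|A_i^{-1}|\leq12\tau^{-3}$ for every $\omega$. Applying (\ref{delete}) and Lemma \ref{count}, and averaging over $\omega$, we obtain
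\[
\dim\ker M\leq C(1+\tau R)^2+C\tau^{-3}\log(eN)\tr M.
\]
Now choose $\tau^5=R^{-2}\log(eN)\tr M$.
\end{proof}

\section{Solutions of sublinear dimension}

We can now state the main result.

\begin{theorem}\label{main}
Let $\rho$ be a probability density on $\R^3$, let $N\geq3$ and let $R>0$.
\begin{enumerate}
\item Suppose $\rho\in L^2$, and set
\[
k=C\Big[\big(R^3\|\rho\|_{L^2}^2\log N\big)^{2/9}N^{8/9}+N\rho(\R^3\setminus B_R)\Big].
\]
Then $\kappa\leq k$ everywhere on $\Gamma'$. Consequently, there is a countable union of Lipschitz graphs of dimension at most $k$ on which every solution to \textbf{K} is concentrated.
\item For $\Lambda>0$, let $\Omega=\{z\in B_R:\rho(z)\leq\Lambda\}$. Then every solution $\gamma$ to \textbf{K} satisfies
\[
\int\kappa\,d\gamma\leq C\Big[\big(R^3\Lambda\log N\big)^{2/5}N^{4/5}+N\rho(\R^3\setminus\Omega)\Big].
\]
\end{enumerate}
\end{theorem}

By Lemma \ref{graphs}, the restriction of $\gamma$ to $\{\kappa=j\}$ is concentrated on countably many Lipschitz graphs of dimension at most $j$. Part 2 thus bounds the average dimension of $\gamma$.

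For part 1 we need to know that every configuration in $\Gamma$, and not only a typical one, is well spread out. Let
\[
\ell=\big(N\|\rho\|_{L^2}^2\big)^{-1/3},
\]
which plays the role of the distance between neighbouring electrons. Given $x$, let $n=n(z,r)$ be the number of points $x_i$ in $B(z,r)$, and let $m=m(z,r)=N\rho(B(z,r))$. Define
\[
Q_1(x)=\int_0^\ell\!\!\int_{\R^3}n(n-1)\,\frac{dz\,dr}{r^5},\qquad
Q_2(x)=\int_\ell^\infty\!\!\int_{\R^3}(n-m)^2\,\frac{dz\,dr}{r^5}.
\]

\begin{lemma}\label{energy}
If $\rho\in L^2$, then $Q_1(x)+Q_2(x)\leq CN/\ell$ for every $x\in\Gamma$.
\end{lemma}

\begin{proof}
The potential $U=G*\rho$ is bounded. For any configuration of distinct points, set
\[
J(x)=c(x)-N\sum_iU(x_i)+\frac{N^2}2\int U\,d\rho.
\]
We first prove a lower bound for $J$, of Lieb--Oxford type \cite{LO}. The formula of Fefferman and de la Llave \cite{FL},
\[
G(y-y')=\frac1\pi\int_0^\infty|B(y,r)\cap B(y',r)|\,\frac{dr}{r^5},
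\]
gives
\[
J(x)=\frac1{2\pi}\int_0^\infty\!\!\int_{\R^3}\big(n(n-1)-2nm+m^2\big)\frac{dz\,dr}{r^5}.
\]
For $r\geq\ell$, we write the integrand as $(n-m)^2-n$. For $r<\ell$, we use the inequality $2(n-1)m\leq\frac12(n-1)^2+2m^2$ to bound it below by
\[
\tfrac12n(n-1)-2m\mathbf 1_{\{n\geq1\}}-m^2.
\]
Now $\int n\,dz=CNr^3$, while $\int m^2\,dz\leq CNr^6\ell^{-3}$ by Young's inequality. The Cauchy--Schwarz inequality then gives $\int m\mathbf 1_{\{n\geq1\}}\,dz\leq CNr^{9/2}\ell^{-3/2}$. Integrating in $r$, we find that
\begin{equation}\label{lower}
J(x)\geq\frac1{4\pi}\big(Q_1(x)+Q_2(x)\big)-\frac{CN}\ell.
\end{equation}

Next we bound $J$ from above on $\Gamma$. By (\ref{conj}), for $y\in\Gamma$ and $z\in\R^3$,
\[
u(z)\leq u(y_1)+\sum_{j\geq2}\big(G(z-y_j)-G(y_1-y_j)\big).
\]
Integrate in $y$ against a solution $\gamma$ to \textbf{K} which is invariant under permutations; such a solution is obtained by symmetrizing any other. This yields
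\[
u(z)\leq\frac VN+(N-1)U(z)-\frac{2V}N\leq NU(z)-\frac VN.
\]
For $x\in\Gamma$ we therefore have $c(x)=\sum_iu(x_i)\leq N\sum_iU(x_i)-V$, and so
\[
J(x)\leq\frac{N^2}2\int U\,d\rho-V=-\int J\,d\gamma\leq\frac{CN}\ell.
\]
The last step uses (\ref{lower}). Applying (\ref{lower}) once more, at $x$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Part 1.} Since $\kappa\leq3N$, we may assume $\rho(B_R)\geq1/2$. The Cauchy--Schwarz inequality then gives $R^3\|\rho\|_{L^2}^2\geq3/(16\pi)$. As $N\geq3$, it follows that $2R\geq\ell$. Put
\[
X=\frac{RN}\ell=\big(R^3\|\rho\|_{L^2}^2\big)^{1/3}N^{4/3}\geq1,
\]
and fix $x\in\Gamma'$.

We first estimate the numbers $s_i$. An ordered pair with $r_{ij}\leq\ell$ contributes at least $1/(Cr_{ij})$ to $Q_1(x)$, as one sees by integrating over $\frac34r_{ij}\leq r\leq r_{ij}$. By Lemma \ref{energy},
\begin{equation}\label{near}
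\sum_{i\neq j,\ r_{ij}\leq\ell}\frac1{r_{ij}}\leq\frac{CN}\ell.
\end{equation}
In particular there are at most $CN$ such pairs. Partition $\R^3$ into a grid of cubes $Q$ of diameter $\ell$, and let $n_Q$ be the number of points in $Q$. Then $\sum_Qn_Q^2\leq CN$.

For $s\geq1$, each cube is within distance $s\ell$ of at most $Cs^3$ cubes. Since $2n_Qn_{Q'}\leq n_Q^2+n_{Q'}^2$, at most $Cs^3N$ pairs have $r_{ij}\leq s\ell$. Each dyadic range of distances above $\ell$ thus contributes at most $CN\ell^{-3}$ to $\sum r_{ij}^{-3}$. All the pairs with $r_{ij}\geq N^{1/3}\ell$ together contribute at most $N\ell^{-3}$. Hence
\begin{equation}\label{far}
\sum_{r_{ij}>\ell}r_{ij}^{-3}\leq CN\ell^{-3}\log N.
\end{equation}
Using the subadditivity of the cube root, H\"older's inequality, (\ref{near}) and (\ref{far}), we obtain
\begin{equation}\label{sums}
\sum_is_i^{1/3}\leq\sum_{i\neq j,\ r_{ij}\leq\ell}\frac1{r_{ij}}+N^{2/3}\Big(\sum_{r_{ij}>\ell}r_{ij}^{-3}\Big)^{1/3}\leq\frac{CN}\ell(\log N)^{1/3}.
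\end{equation}

We next count the distant points. Restrict the integral $Q_2(x)$ to $z\in B_R$ and $2R\leq r\leq3R$. By Lemma \ref{energy}, some pair $(z,r)$ in this range has $(n-m)^2\leq CX$. As $B_R\subseteq B(z,r)\subseteq B_{4R}$, the number of points outside $B_{4R}$ is at most
\[
N-n\leq N\rho(\R^3\setminus B_R)+CX^{1/2}.
\]
Delete these points from $M(x)$; this can only decrease the remaining $s_i$. By (\ref{delete}), (\ref{sums}) and part 1 of Theorem \ref{kernel},
\[
\kappa(x)\leq3N\rho(\R^3\setminus B_R)+CX^{1/2}+C+CX^{2/3}(\log N)^{2/9}.
\]
Since $X\geq1$, this is the asserted bound. The statement about graphs follows from Lemma \ref{graphs}, because every solution is concentrated on $\Gamma'$.

\emph{Part 2.} We may assume $\rho(\Omega)\geq1/2$, so that $R^3\Lambda\geq3/(8\pi)$. For $x\in\Gamma'$, delete from $M(x)$ the points outside $\Omega$. The mean number of deleted points under $\gamma$ is $N\rho(\R^3\setminus\Omega)$. What remains is a positive semi-definite Coulomb matrix, whose trace is
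\[
T(x)=-\sum_{x_i\in\Omega}\Delta u(x_i)
\]
by (\ref{trace}). Lemma \ref{potential} gives
\[
\int T\,d\gamma=N\int_\Omega-\Delta u\,d\rho\leq4\pi\Lambda N^2.
\]
The result now follows from (\ref{delete}), part 2 of Theorem \ref{kernel} and Jensen's inequality. The additive constant is absorbed using the lower bound on $R^3\Lambda$.
\end{proof}

\begin{corollary}\label{limit}
Fix a probability density $\rho$, and for each $N$ let $\gamma_N$ be a solution to \textbf{K}.
\begin{enumerate}
\item If $\rho\in L^2$, then $\gamma_N$ is concentrated on countably many Lipschitz graphs, each over the positions of at most $k_N=o(N)$ electrons. Their union has Hausdorff dimension at most $k_N$.
\item For any $\rho$, the same conclusion holds after discarding a set of $\gamma_N$-measure $o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Divide the bounds in Theorem \ref{main} by $N$. Let $N\to\infty$, and then let $R,\Lambda\to\infty$. This proves the first statement, and shows that $\int\kappa\,d\gamma_N=o(N)$ for any $\rho$. The second statement follows from Markov's inequality and Lemma \ref{graphs}.
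\end{proof}

\section{Examples}

\begin{example}[The uniform electron gas]
Let $\rho$ be uniform on a ball or a cube. Every solution to \textbf{K} is then concentrated on a set of dimension at most $CN^{8/9}(\log N)^{2/9}$, and its average dimension is at most $CN^{4/5}(\log N)^{2/5}$. The same bounds hold for any bounded density of compact support, with a constant depending on the density.
\end{example}

\begin{example}[Atoms and molecules]
A density which comes from a wave function of finite kinetic energy satisfies $\sqrt\rho\in H^1(\R^3)$ \cite{Lieb}. It therefore belongs to $L^1\cap L^3\subseteq L^2$, and the first part of Corollary \ref{limit} applies. If $\rho$ also decays exponentially, we can take $R$ proportional to $\log N$, and the dimension is $O((N\log N)^{8/9})$.

The Thomas--Fermi profile of a neutral atom is comparable to $\min(|z|^{-3/2},|z|^{-6})$, which just fails to be square integrable. Here $\rho(\R^3\setminus\Omega)=O(\Lambda^{-1}+R^{-3})$. Taking $\Lambda=R^3=N^{1/9}$ in part 2 of Theorem \ref{main}, we find that the average dimension is $O(N^{8/9}(\log N)^{2/5})$.
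\end{example}

\begin{example}[Coulomb crystals]
Suppose $N$ points of $B_R$ locally minimize $c(x)+\sum_i\phi(x_i)$, where $\phi\in C^2$ satisfies $\Delta\phi\leq CNR^{-3}$. This covers charges in a neutralizing uniform background filling $B_R$. The Hessian is a positive semi-definite Coulomb matrix with trace at most $CN^2R^{-3}$. By Theorem \ref{kernel}, it has at most $CN^{4/5}(\log N)^{2/5}$ zero modes.

Now take any points of $B_R$ with $r_{ij}\geq RN^{-1/3}/C$, so that $s_i\leq CR^{-3}N\log N$. If $M$ is a Coulomb matrix for them, then so is $M-\lambda I$. Hence \emph{every} eigenvalue of $M$ has multiplicity at most $CN^{8/9}(\log N)^{2/9}$. In this sense such a system has no flat band of vibrations, whatever the external potential and without any periodicity.
\end{example}

\begin{example}[The repulsive quadratic cost]
Theorem \ref{main} depends on the Coulomb law, and not only on repulsion. The cost $-\sum_{i<j}|x_i-x_j|^2$ differs from $|\sum_ix_i|^2$ by functions of single variables. Let $\xi_1,\dots,\xi_N$ be independent standard Gaussian vectors in $\R^3$, with arithmetic mean $\bar\xi$. The vectors $\sqrt{N/(N-1)}\,(\xi_i-\bar\xi)$ are standard Gaussian and sum to zero, so their joint law is optimal. It has a positive density on a subspace of dimension $3N-3$.
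\end{example}

\begin{example}[Entropic regularization]
Let $\rho$ be bounded with compact support, and let $V_\epsilon$ be the minimum of
\[
\int c\,d\gamma+\epsilon\,\mathrm{Ent}(\gamma\,|\,\rho^{\otimes N})
\]
over the plans with marginals $\rho$. For regular costs, Nenna and Pegon \cite{NP} proved upper and lower bounds of order $\epsilon\log(1/\epsilon)$ for $V_\epsilon-V$, with coefficients which in general differ. For the Coulomb cost we can make the coefficients agree to leading order in $N$. With $k=\max_{\Gamma'}\kappa=O(N^{8/9}(\log N)^{2/9})$, we claim that
\[
\frac{3N-k}2\leq\liminf_{\epsilon\to0}\frac{V_\epsilon-V}{\epsilon\log(1/\epsilon)}\leq\limsup_{\epsilon\to0}\frac{V_\epsilon-V}{\epsilon\log(1/\epsilon)}\leq\frac{3N-3}2.
\]
In the proof, implied constants may depend on $N$ and $\rho$.

The upper bound is the block approximation of \cite{CPT,NP}. Take a grid of cubes of side $\delta=\sqrt\epsilon$, and let $X$ be distributed according to a solution to \textbf{K}. Given $X$, draw the $Y_i$ independently from $\rho$ conditioned on the cube containing $X_i$. The law of $Y$ has marginals $\rho$. Its density with respect to $\rho^{\otimes N}$ on a product of cubes $Q_1\times\dots\times Q_N$ is at most $\prod_{i\geq2}\rho(Q_i)^{-1}$. So its entropy is at most $3(N-1)\log(1/\delta)+O(1)$.

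The distances $r_{ij}$ are bounded below on $\Gamma'$, and $D_{x_i}c=Du(x_i)$ there. Hence
\[
\mathbb E\,c(Y)-V=\sum_i\mathbb E\big[Du(X_i)\cdot(Y_i-X_i)\big]+O(\delta^2).
\]
Given their common cube, $X_i$ and $Y_i$ have the same law, so we may subtract from $Du$ its average over that cube. As $\rho$ is bounded and $Du$ is locally of bounded variation, Poincar\'e's inequality shows that the sum is $O(\delta^2)$. This proves the upper bound.

For the lower bound, fix $\theta>0$. By the theorems of Egorov and Lusin, there is a compact set $A\subseteq\mathcal D$ with $\rho(A)\geq1-\theta/N$, on which $Du$ and $D^2u$ are continuous and the second order expansion of $u$ is uniform. Implied constants may now also depend on $A$. Let $F_\eta=A^N\cap\{f\leq\eta\}$. As $\eta\to0$, these compact sets shrink to $A^N\cap\Gamma$.

Take $a\in A^N\cap\Gamma$, and choose $S$ and $\lambda$ as in (\ref{coercive}) at the point $a$. Suppose $x$ and $x+h$ belong to $F_\eta$, lie in a small fixed ball about $a$, and satisfy $h_S=0$. Expanding $f\geq0$ at $x$ along a step of length $\sqrt\eta$ shows that $|Df(x)|=O(\sqrt\eta)$. Moreover,
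\[
\eta\geq f(x+h)\geq-|Df(x)|\,|h|+\frac\lambda4|h|^2,
\]
and so $|h|=O(\sqrt\eta)$. Since $|S|\leq k$, Fubini's theorem and a finite covering give $\rho^{\otimes N}(F_\eta)=O(\eta^{(3N-k)/2})$.

Let $\gamma_\epsilon$ attain $V_\epsilon$, so that
\[
V_\epsilon-V=\int f\,d\gamma_\epsilon+\epsilon\,\mathrm{Ent}(\gamma_\epsilon\,|\,\rho^{\otimes N}).
\]
Take $\eta=\epsilon\log^2(1/\epsilon)$. The upper bound and Markov's inequality give $\gamma_\epsilon(F_\eta)\geq1-\theta-o(1)$. Therefore
\begin{align*}
\mathrm{Ent}(\gamma_\epsilon\,|\,\rho^{\otimes N})&\geq\gamma_\epsilon(F_\eta)\log\frac1{\rho^{\otimes N}(F_\eta)}-\log2\\
&\geq\big(1-\theta-o(1)\big)\frac{3N-k}2\log\frac1\epsilon-O(1).
\end{align*}
Letting $\theta\to0$ proves the claim.
\end{example}

\end{document}
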